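\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bigo}{\mathcal O}
\newcommand{\Es}{\mathcal E^{\infty}}
\newcommand{\Ea}{\mathcal E^{\rm an}}
\newcommand{\ip}[2]{(\!(#1,#2)\!)}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Divergence of the Foias--Saut expansions in bounded domains]
{Divergence of the Foias--Saut expansions of all Navier--Stokes flows in generic bounded domains}
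\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every solution of the Navier--Stokes equations with a potential force has a
Foias--Saut expansion as time tends to infinity. We settle the question of its
convergence for generic bounded domains, in dimensions two and three, with
connected boundary and the no-slip condition. For a residual set of smooth, or of
analytic, domains, the expansion of every nontrivial solution diverges at every
time and on every open subset. Its coefficients, and the components of the
normalization map, exceed any growth rate given in advance. Consequently, no
analytic invariant manifold of finite positive dimension passes through the rest
state. The proof shows that resonances of high order with a nonzero nonlinear
coefficient are dense among domains. It uses analytic continuation in the shape to
a domain with a small resonant cavity, and a parity argument.
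\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider the Navier--Stokes equations (NSE) with unit viscosity, a potential force
and the no-slip condition in a smooth bounded domain $\Omega\subset\R^d$, $d=2,3$.
Their functional form is
\begin{equation}\label{NSE}
u'+Au+B(u,u)=0,
\end{equation}
where $A$ is the Stokes operator. Foias and Saut \cite{FS84,FS87} showed that each
solution has an asymptotic expansion in decaying exponentials with polynomial
coefficients. If the eigenvalues $\lambda_k$ of $A$ are nonresonant, the
coefficients do not depend on time, and
\begin{equation}\label{FS}
u(t)\sim\sum_{\mu\in\mathcal S}W_\mu e^{-\mu t}\quad\text{as }t\to\infty,
\end{equation}
where $\mathcal S$ is the additive semigroup generated by the eigenvalues. The
\emph{normalization map} $u(0)\mapsto(W_{\lambda_k})_{k\ge1}$ is one-to-one and
transforms \eqref{NSE} into the linear Stokes system. Foias and Saut conjectured
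that nonresonance is generic for the no-slip condition. Chitour, Kateb and Long
\cite{CKL} proved this in dimension three.

The theory has since been carried over to the NSE with decaying forces
\cite{HM,CaH}, and to general dissipative systems of ordinary differential
equations (ODEs). Hoang \cite{H21} treats forcing functions made of exponentials,
powers and iterated logarithms, with oscillations on each of these scales. All
these results are asymptotic, and do not say whether the series converge.

For unforced analytic ODEs, convergence follows from the Poincar\'e--Dulac theorem.
For the periodic NSE, Foias, Hoang, Olson and Ziane gave sufficient conditions for
convergence \cite{FHOZ1}, and constructed a weighted Banach space in which the
normalization map is continuous \cite{FHOZ2}; see also the survey \cite{FHS}.
Recently, Liu, Lu and Shi \cite{LLS} used finite parts of the normalization map to
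obtain a topological linearization on the three-dimensional torus. To our
knowledge, the convergence of \eqref{FS} in the nonresonant no-slip case has
remained open.

This paper gives the answer for generic domains with connected boundary. Call a
solution \emph{nontrivial} if it does not vanish for all large times. For a
residual set of domains, we prove the following.
\begin{enumerate}[label=(\alph*)]
\item The series \eqref{FS} of \emph{every} nontrivial solution diverges, at every
time and on every open subset of $\Omega$.
\item The coefficients exceed any growth rate fixed in advance. This is true even
for the components $W_{\lambda_k}$ of the normalization map.
\item No nontrivial solution extends to a bounded holomorphic function on a right
half-plane of complex times.
\item No analytic invariant manifold of finite positive dimension contains $0$.
\end{enumerate}
In particular, the slow manifolds of Foias and Saut, which are $C^1$ and are
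analytic away from the origin (see \cite[Section 2]{FHS}), cannot be chosen
analytic at the origin. Neither can the finite-dimensional spectral submanifolds
of the rest state studied in \cite{Buza}. Some condition on the domain is
necessary: in a disc, circular flows solve the Stokes system, and their expansions
converge.

The divergence comes from Liouville-type small divisors, a mechanism that goes back
to Cremer \cite{Cremer}. If $u$ decays at the rate $\lambda_j$, then
$W_{n\lambda_j}$ is a nonzero multiple of a field $P_n$ that depends only on the
domain, and $P_n$ contains the divisors $\lambda_k-n\lambda_j$. The difficulty is
to show that the corresponding numerators do not vanish. They are of order $n$ in
the nonlinearity, $n$ has to be large, and the eigenfunctions are unknown. Such
numerators do vanish for equations that can be linearized, such as the viscous
Burgers equation.

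We do not compute them in the given domain. We attach a small cavity, tuned to the
frequency $n\lambda_j$, through a narrow neck. For the resonance with the cavity,
the numerator is essentially the wall shear of $P_n$ at the neck, and a boundary
layer calculation shows that this is nonzero for infinitely many $n$. The cavity
also opens an avoided crossing, which lets us go around a resonance of the original
domain. A parity argument for real analytic curves then carries the nonvanishing
back to that resonance.

Several tools are borrowed from the linear theory. Rapidly oscillating or
concentrated boundary perturbations are used by Henry \cite{Henry} and in
\cite{CKL}. Generic simplicity of the Stokes spectrum is due to Ortega and Zuazua
\cite{OZ} for $d=2$ and to \cite{CKL} for $d=3$. We need its codimension-two form,
in the spirit of Teytel \cite{Teytel}. Continuation of spectral identities to
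distant domains appears in \cite{HJ,PS}, and cavities with narrow necks are the
classical Helmholtz resonators \cite{Beale}.

Sections \ref{notation} and \ref{classes} contain the notation and definitions.
Section \ref{layers} treats oscillating perturbations of the boundary, and Section
\ref{cavity} treats domains with a cavity. Section \ref{generic} derives the
generic properties that we need. The key result is Theorem \ref{dense} in Section
\ref{resonances}. The main results, Theorem \ref{main} and Corollary \ref{cor}, are
in Section \ref{divergence}. Appendix \ref{app} proves two elementary lemmas.

\section{Notation}\label{notation}

Let $\Omega\subset\R^d$ be a smooth bounded domain, $d\in\{2,3\}$, with outward
normal $\nu$.
\begin{itemize}
\item $V(\Omega)=\{v\in H^1_0(\Omega)^d:\dv v=0\}$. Its elements are extended by
zero to $\R^d$.
\item $(\cdot,\cdot)$ is the $L^2$ inner product and $\|\cdot\|_p$ is the $L^p$
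norm. Also, $\ip uv=(\nabla u,\nabla v)$ and $\|u\|=\ip uu^{1/2}$.
\item $b(u,v,w)=((u\cdot\nabla)v,w)$. On $V(\Omega)$, this equals $(B(u,v),w)$, and
\begin{equation}\label{bil}
|b(u,v,w)|\le\|u\|_4\|v\|_4\|w\|,\qquad \|A^{-1/4}B(u,v)\|_2\le C\|u\|\,\|v\|,
\end{equation}
where $C$ depends only on the diameter of $\Omega$.
\item $\lambda_1\le\lambda_2\le\dots$ are the eigenvalues of $A$, counted with
multiplicity, and $\phi_1,\phi_2,\dots$ are $L^2$-orthonormal eigenfunctions. We
write $\lambda_i(\Omega)$ when the domain matters. The spectrum is
\emph{independent} if $\lambda_1,\lambda_2,\dots$ are linearly independent over
$\mathbb Q$.
\item The \emph{wall shear} of a field $p\in V(\Omega)\cap C^\infty(\overline\Omega)^d$
is $\tau(p)=\partial_\nu p|_{\partial\Omega}$. It is tangent to $\partial\Omega$,
because $\dv p=0$.
\item $B_r$ is the ball of radius $r$ about the origin.
\end{itemize}

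When a point of $\partial\Omega$ has been chosen, we use orthonormal coordinates
$(x,y)\in\R^{d-1}\times\R$ centered at it, in which $\Omega$ is locally
$\{y>\gamma(x)\}$. Here $\gamma\in C_c^\infty(\R^{d-1})$, $\gamma(0)=0$ and
$\nabla\gamma(0)=0$. We put $\Psi(x,y)=(x,y+\gamma(x))$.

\section{Classes of domains and types of resonances}\label{classes}

\subsection{The asymptotic expansion}
By a solution we mean a Leray--Hopf weak solution of \eqref{NSE}. Each one is
regular for large $t$, so the following theorem applies to it.

\begin{theorem}[Foias--Saut \cite{FS84}, {\cite[Theorem 2]{FS87}}]\label{FSthm}
Suppose the spectrum is independent. For every solution $u$ there are smooth fields
$W_\mu\in V(\Omega)$, $\mu\in\mathcal S$, such that
\begin{equation}\label{rem}
\Big\|u(t)-\sum_{\mu\le\sigma}W_\mu e^{-\mu t}\Big\|=o(e^{-\sigma t})
\quad\text{as $t\to\infty$, for every }\sigma>0,
\end{equation}
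and
\begin{equation}\label{rec}
(A-\mu)W_\mu=-\sum_{\mu'+\mu''=\mu}B(W_{\mu'},W_{\mu''}).
\end{equation}
If $u$ is nontrivial, the coefficients are not all zero, and the first nonzero one
is $W_{\lambda_j}=\kappa\phi_j$ for some $j$ and $\kappa\ne0$.
\end{theorem}

We call this $\lambda_j$ the \emph{decay rate} of $u$. For a simple eigenvalue
$\lambda_j$, define
\begin{equation}\label{Pdef}
P_1=\phi_j,\qquad F_a=-\sum_{l=1}^{a-1}B(P_l,P_{a-l}),\qquad
P_a=(A-a\lambda_j)^{-1}F_a\quad(a\ge2),
\end{equation}
as long as the resolvents exist. If the spectrum is independent, a decomposition
$n\lambda_j=\mu'+\mu''$ involves only multiples of $\lambda_j$. Hence \eqref{rec}
gives
\begin{equation}\label{harm}
W_{n\lambda_j}=\kappa^nP_n\quad\text{for all $n\in\N$, where }\kappa=(W_{\lambda_j},\phi_j).
\end{equation}

\subsection{Classes of domains}
The following assumption holds throughout.

\begin{assumption}\label{ass}
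$\Omega_0\subset\R^d$ is a bounded domain whose boundary is connected and real
analytic.
\end{assumption}

Let $\Es$ be the space of smooth embeddings $h:\overline\Omega_0\to\R^d$ with the
$C^\infty$ topology. To $h$ corresponds the domain $\Omega=h(\Omega_0)$. Every
smooth bounded domain with connected boundary arises in this way from some
$\Omega_0$. Fix $r_*$ with $\overline\Omega_0\subset(-r_*,r_*)^d$. Let $\mathcal A$
be the separable Banach space of $\R^d$-valued power series $\sum c_\alpha x^\alpha$
in $d$ variables with $\sum|c_\alpha|r_*^{|\alpha|}<\infty$. The set
$\Ea=\Es\cap\mathcal A$ is open in $\mathcal A$ and carries its topology. Since
$\mathcal A$ contains the polynomials, $\Ea$ is dense in $\Es$.

The Piola transform $v\circ h=(\det Dh)^{-1}Dh\,\tilde v$ identifies $V(\Omega)$
with $V(\Omega_0)$. It turns $\ip\cdot\cdot$, $(\cdot,\cdot)$ and $b$ into forms
that depend analytically on $h\in C^2$. By analytic perturbation theory
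\cite{Kato}, all eigenvalues are continuous in $h$, and the following depend
analytically on $h$: simple eigenvalues and their eigenfunctions, spectral
projections of isolated groups of eigenvalues, and the fields \eqref{Pdef}. By
elliptic regularity, the same holds with values in any $C^m$, if $h$ is measured in
a higher norm. For $h\in\Ea$, the eigenfunctions and the $P_a$ are analytic up to
the boundary \cite[Chapter 6]{Morrey}. Their wall shears therefore either vanish
identically or are nonzero on a dense open subset of $\partial\Omega$.

\subsection{Clean resonances}

\begin{definition}\label{clean}
Let $j\ge1$ and $n\ge2$. An embedding has a \emph{clean resonance of type $(j,n)$}
if, for some $k$,
\begin{enumerate}[label={\rm(R\arabic*)}]
\item\label{R1} $\lambda_1<\dots<\lambda_k=n\lambda_j<\lambda_{k+1}$;
\item\label{R2} each number in $(0,\lambda_k]$ has at most one representation
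$\sum_{i<k}m_i\lambda_i$ with integers $m_i\ge0$;
\item\label{R3} $(F_n,\phi_k)\ne0$.
\end{enumerate}
\end{definition}

By \ref{R1} and \ref{R2}, the number $a\lambda_j$ is not an eigenvalue for
$2\le a<n$. Thus $F_n$ in \ref{R3} is defined.

\section{Oscillating perturbations of the boundary}\label{layers}

\subsection{Shape derivatives}
Deform $\Omega$ by $I+tX$, where $X$ is a smooth field with $X=\zeta\nu$ on
$\partial\Omega$. Let $p_t$ be a smooth family of solenoidal fields vanishing on the
moving boundary. We write $p'$ for the derivative at $t=0$ at a fixed point of
space, and $\dot\tau(p)$ for the derivative of the wall shear at the moving
boundary point. Then $\dv p'=0$, and on $\partial\Omega$
\begin{equation}\label{shape}
p'=-\zeta\,\tau(p),\qquad \dot\tau(p)=\partial_\nu p'+\zeta\,\partial_\nu^2p.
\end{equation}

Let $\lambda$ be an eigenvalue of multiplicity $m\ge1$ at $h$. Near $h$, choose an
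analytic orthonormal frame $\varphi_1,\dots,\varphi_m$ of the corresponding
spectral subspace, and let $T=(\ip{\varphi_a}{\varphi_b})$. After rotating the
frame, we may assume that $(\varphi_a',\varphi_b)=0$ at $h$ for all $X$. Hadamard's
formula at $h$ is
\begin{equation}\label{had}
T_{ab}'=-\int_{\partial\Omega}(X\cdot\nu)\,\tau(\varphi_a)\cdot\tau(\varphi_b)\,dS .
\end{equation}
For dilations, $T'=-2\lambda I$. Hence \emph{no eigenfunction has identically zero
wall shear}.

All these derivatives are continuous in $X\in C^\infty$. Since $\mathcal A$ is
dense, smooth $X$ may be used to test whether a derivative on $\Ea$ vanishes or has
finite rank.

\subsection{Boundary layers}
A \emph{profile} is a real Schwartz function $v$ on $\R^{d-1}$ whose unitary Fourier
transform $\hat v$ belongs to $C_c^\infty(\R^{d-1}\setminus\{0\})$. For a horizontal
vector $e$, the Stokes flow $S[v,e]$ in $\{y>0\}$ with boundary value $ve$ is given
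by
\[
\widehat{S[v,e]}(\xi,y)=\hat v(\xi)e^{-|\xi|y}
\Big(e-y\frac{(\xi\cdot e)\xi}{|\xi|},\ -iy\,\xi\cdot e\Big).
\]
It is a Schwartz function on the half-space, and so is its pressure, whose
transform is $-2i(\xi\cdot e)\hat ve^{-|\xi|y}$. Integration by parts gives
\begin{equation}\label{half1}
\int_{y>0}\nabla S[v,e]:\nabla S[v,\tilde e]
=\int|\hat v|^2\Big(|\xi|\,e\cdot\tilde e+\frac{(\xi\cdot e)(\xi\cdot\tilde e)}{|\xi|}\Big)d\xi .
\end{equation}
With $U=ye$, $S=S[v,e]$ and $\tilde S=S[e\cdot\nabla v,e]$, we also have
\begin{equation}\label{half2}
\int_{y>0}\big((U\cdot\nabla)S+(S\cdot\nabla)U\big)\cdot\tilde S
=\int\frac{(\xi\cdot e)^4}{2|\xi|^4}|\hat v|^2d\xi .
\end{equation}
Indeed, put $\varsigma=\xi\cdot e$. After integration in $y$, the two terms on the
left contribute $|\hat v|^2$ times
\[
\varsigma^2\Big(\frac{|e|^2}{4|\xi|^2}+\frac{\varsigma^2}{4|\xi|^4}\Big)
\quad\text{and}\quad
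-\varsigma^2\Big(\frac{|e|^2}{4|\xi|^2}-\frac{\varsigma^2}{4|\xi|^4}\Big).
\]

Fix a boundary point and a cutoff $\chi$ with small support, equal to $1$ near the
origin. For a function $f$ on the half-space and $\rho>0$, define $f^\rho$ on
$\Omega$ by $f^\rho(\Psi(x,y))=\chi(x,y)f(x/\rho,y/\rho)$. Define $v^\rho$ on
$\partial\Omega$ in the same way. All moments of a profile vanish, so
\begin{equation}\label{mom}
\int_{\partial\Omega}v^\rho g\,dS=\bigo(\rho^m)
\quad\text{for every smooth $g$ and every $m$.}
\end{equation}
Call a family $r_\rho$ \emph{negligible} if $\rho^{-d/2}r_\rho\to0$ weakly in
$H^1(\Omega)$ as $\rho\to0$. Then $\|\nabla r_\rho\|_2=\bigo(\rho^{d/2})$ and
$\|r_\rho\|_2=o(\rho^{d/2})$.

\begin{lemma}\label{layer}
Let $\lambda\in\R$, let $e$ be a smooth tangent field on $\partial\Omega$, and
suppose
\[
-\Delta w_\rho-\lambda w_\rho+\nabla\pi_\rho=g_\rho,\qquad\dv w_\rho=0,\qquad
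w_\rho|_{\partial\Omega}=v^\rho e .
\]
Assume that $w_\rho$ is $L^2$-orthogonal to $\ker(A-\lambda)$, and that
$\rho^{-d/2}g_\rho\to0$ weakly in $H^{-1}$. Then $w_\rho-S[v,e(0)]^\rho$ is
negligible.
\end{lemma}

\begin{proof}
Insert $S[v,e(0)]^\rho$ and its rescaled pressure into the three equations. Both
$D\Psi-I$ and $e-e(0)$ vanish at the origin. Hence the errors are
$\bigo(\rho^{d/2})$ in $H^{-1}(\Omega)$, $L^2(\Omega)$ and
$H^{1/2}(\partial\Omega)$, respectively. They concentrate at the origin, so after
division by $\rho^{d/2}$ they tend weakly to zero. The projection of
$S[v,e(0)]^\rho$ on $\ker(A-\lambda)$ is $\bigo(\rho^d)$. By the $H^1$ estimate for
the Stokes problem, $\rho^{-d/2}(w_\rho-S[v,e(0)]^\rho)$ is bounded in $H^1$. Each
weak limit belongs to $\ker(A-\lambda)$ and is orthogonal to it, hence is zero.
\end{proof}

The solution with $\lambda=0$ and $g_\rho=0$ is called the \emph{Stokes extension}
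of $v^\rho e$. If $w$ is this extension and $-\Delta p-\lambda p+\nabla\pi=g$, then
\begin{equation}\label{green}
\int_{\partial\Omega}v^\rho e\cdot\partial_\nu p\,dS=(\nabla p,\nabla w)-\lambda(p,w)-(g,w).
\end{equation}

\subsection{Multiple eigenvalues}

\begin{proposition}\label{simple}
Let $\Sigma\subset\Ea$ be the set of embeddings with a multiple eigenvalue. For a
residual set of pairs $(h_0,h_1)\in\mathcal A\times\mathcal A$, the segment
$[h_0,h_1]$ does not meet $\Sigma$.
\end{proposition}

\begin{proof}
It suffices to cover $\Sigma$ by countably many submanifolds of codimension two.
Indeed, for such a submanifold $\mathcal M$, the triples $(h_0,h_1,t)$ with
$(1-t)h_0+th_1\in\mathcal M$ form a submanifold of codimension two. Its projection
to $\mathcal A\times\mathcal A$ is a smooth Fredholm map of index $-1$, so it has
meager image by the Sard--Smale theorem \cite{Smale}.

Fix the position in the spectrum and the multiplicity $m\ge2$ of a multiple
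eigenvalue, and let $\Sigma'$ be the corresponding part of $\Sigma$. Near
$h\in\Sigma'$, take a frame as in \eqref{had} and put $\tau_a=\tau(\varphi_a)$. For
$q\in\partial\Omega_0$, let $\Gamma(q)$ be the traceless part of the matrix
$(\tau_a\cdot\tau_b)$ at the image of $q$. Let $r$ be the dimension of the span of
all the $\Gamma(q)$. Split $\Sigma'$ into the parts $r\ge2$, $r=1$ and $r=0$. By
separability, it is enough to show that each part lies in a submanifold of
codimension two near each of its points $h$.

\medskip\noindent\textbf{Case 1: $r\ge2$.}
The traceless part of $T$ vanishes on $\Sigma'$, and its derivative has rank at
least two by \eqref{had}.

\medskip\noindent\textbf{Case 2: $r\le1$.}
Choose the frame so that all $\Gamma(q)$ are diagonal at $h$. Then
$\tau_1\cdot\tau_2\equiv0$. Take as origin a boundary point where $\tau_1$ and
$\tau_2$ are both nonzero, and let $\zeta=v^\rho$. The field $\varphi_a'$ satisfies
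the hypotheses of Lemma \ref{layer}, with $e=-\tau_a$ and
$g_\rho=\sum_bT'_{ab}\varphi_b$, by \eqref{had} and \eqref{mom}. From
\eqref{shape}, \eqref{green} and \eqref{half1},
\[
\int_{\partial\Omega}v^\rho\,\dot\Gamma_{12}\,dS
=-2\rho^{d-2}\int|\hat v|^2\frac{(\xi\cdot\tau_1(0))(\xi\cdot\tau_2(0))}{|\xi|}d\xi
+\bigo(\rho^{d-1}).
\]
The integral on the right is nonzero for a suitable profile. If the derivative of
$h\mapsto\Gamma_{12}(\cdot)$ had finite rank, the left side would be
$\bigo(\rho^l)$ for all $l$, by \eqref{mom} and the polynomial growth of
$\dot\Gamma_{12}$ in $1/\rho$. So this derivative has infinite rank.

This settles the part $r=0$, on which $\Gamma_{12}\equiv0$. If $r=1$, choose $a$
and $q_1$ with $\Gamma_{aa}(q_1)\ne0$ at $h$. The function
$\Gamma_{aa}(q_1)\Gamma_{12}(\cdot)-\Gamma_{12}(q_1)\Gamma_{aa}(\cdot)$ vanishes on
this part. Its derivative at $h$ differs from that of $\Gamma_{12}$ by a nonzero
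factor and an operator of rank at most one, so it too has infinite rank.
\end{proof}

\section{Domains with an attached cavity}\label{cavity}

\subsection{The construction}
Apply Proposition \ref{simple} near a ball. We obtain a smooth, uniformly convex
domain $R$ whose first Stokes eigenvalue is simple. Place it in $\{y<0\}$, with
$0\in\partial R$, so that its first eigenfunction has nonzero wall shear at $0$. For
$d=3$, let $R_\alpha$ be the rotation of $R$ by the angle $\alpha$ about the
$y$-axis. For $d=2$, let $R_\alpha=R$.

Choose a boundary point of $\Omega$. The \emph{cavity} of size $s>0$ is
$Q=\Psi(sR_\alpha)$. We require $\overline Q\cap\overline\Omega=\{0\}$. This holds
for small $s$. It holds for all $s$ if the chosen point lies on the boundary of a
ball containing $\Omega$ and $\gamma$ is cut off close to $0$. The eigenvalue
$\lambda_1(Q)$ is continuous and strictly decreasing in $s$.

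We join $Q$ to $\Omega$ by a neck of width $\ep$. Let $\beta:[0,\infty)\to[0,1]$ be
smooth and nonincreasing, equal to $1$ on $[0,1]$, and positive exactly on $[0,2)$.
For $-1\le s\le0$, let
\[
D_s=\Omega\cup\Psi\big\{0\ge y>-(1+s)\ep\beta(|x|/\ep)\big\}.
\]
In polar coordinates $(r,\omega)$ on $\{y<0\}$, the bump with $s=0$ is
$\{r<\ep\varrho(\omega)\}$ with $1\le\varrho\le3$, and $R_\alpha$ is
$\{r<\varrho_\alpha(\omega)\}$. Both radial functions are smooth, and
$\varrho_\alpha$ tends to zero at the equator. Let $\mathfrak m(a,b)$ be smooth and
nondecreasing in each variable, with $\max\le\mathfrak m\le\max+1$, and with
$\mathfrak m=\max$ when $|a-b|\ge1/2$. For $s>0$, let
\[
D_s=D_0\cup\Psi\big\{y<0,\ r<\ep\,\mathfrak m(\varrho,s\varrho_\alpha/\ep)\big\}.
\]
For small $\ep$, the $D_s$ are smooth domains that increase with $s$. Moreover,
$D_{-1}=\Omega$ and
\begin{equation}\label{incl}
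\Omega\cup Q\cup B_{\ep/2}\subset D_s\subset\Omega\cup Q\cup B_{6\ep}\quad\text{for }s>0 .
\end{equation}
Integrating the normal velocity of $\partial D_s$ gives a continuous path in $\Es$
that starts at $h$ and has the images $D_s$. It can be chosen to depend
continuously on $\alpha$, and on $\Omega$ in a smooth one-parameter family.

\subsection{Asymptotic approximations}
In the rest of this section, $D=D_s$ and $\ep\to0$. The domain $\Omega$, the
boundary point, $\alpha$ and $s>0$ range over a compact smooth family, and all
estimates are uniform. Let $V_0=V(\Omega)\oplus V(Q)$, and let $Z$ be its orthogonal
complement in $V(D)$. For a horizontal vector $e$, define $z_e\in Z$ by
\[
\ip{z_e}v=e\cdot\int_{\partial\Omega}v\,dS\quad\text{for all }v\in V(D).
\]
For a smooth field $p$ in $V(\Omega)$ or in $V(Q)$, put $z[p]=z_{\tau(p)(0)}$.

\begin{lemma}\label{neck}
The following statements hold.
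\begin{enumerate}[label={\rm(\roman*)}]
\item $\|z\|_4=o(1)\|z\|$ uniformly for $z\in Z$. Consequently, the eigenvalues of
$D$ converge to those of the disjoint union of $\Omega$ and $Q$.
\item For small $\ep$, one has $c\,\ep^{d/2}|e|\le\|z_e\|\le C\ep^{d/2}|e|$, where
$c,C>0$ depend only on $d$.
\item Let $p$ be a smooth field in $V(\Omega)$ or in $V(Q)$, with
$-\Delta p+\nabla\pi=g$ in its domain and $\pi$ smooth. Extend $g$ by zero. Then
\[
\ip{p-z[p]}v=(g,v)+o(\ep^{d/2})\|v\|\quad\text{for }v\in V(D).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{incl}, a weak $H^1$ limit of unit vectors of $Z$ is supported in
$\overline\Omega\cup\overline Q$. It therefore belongs to $V_0$. It is also
orthogonal to $V_0$, so it is zero. The first claim follows by the compact embedding
into $L^4$. It shows that the inverse Stokes operator on $V(D)$ differs by $o(1)$,
in norm, from the one on $V_0$ extended by zero. This gives the second claim.

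(ii) A field $v\in V(D)$ vanishes on $\partial\Omega\setminus B_{6\ep}$. The scaled
trace and Poincar\'e inequalities give
\begin{equation}\label{trace}
\int_{\partial\Omega}|v|\,dS\le C\ep^{d/2}\|v\| ,
\end{equation}
which is the upper bound. For the lower bound, test with $w(\cdot/\ep)$, where
$w\in C_c^\infty(B_{1/2})$ is solenoidal and $e\cdot\int_{y=0}w\ne0$.

(iii) If $p\in V(\Omega)$, then
$\ip pv-(g,v)=\int_{\partial\Omega}(\tau(p)-\pi\nu)\cdot v\,dS$. Replacing $\tau(p)$
and $\pi$ by their values at $0$ costs $\bigo(\ep^{1+d/2})\|v\|$, by \eqref{trace}.
The constant pressure contributes nothing, since $\dv v=0$. If $p\in V(Q)$, argue in
the same way on $\partial Q$. Over $\{|x|<6\ep\}$, the two boundaries are graphs at
distance $\bigo(\ep^2)$. Hence the integrals of $v$ over $\partial Q$ and over
$\partial\Omega$ differ by $\bigo(\ep^{(d+1)/2})\|v\|$.
\end{proof}

By (ii), there are $\vartheta,c_1>0$, depending only on $d$, such that
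\begin{equation}\label{angle}
|\ip{z_e}{z_{\tilde e}}|\ge c_1\ep^d|e||\tilde e|
\quad\text{if the lines $\R e$ and $\R\tilde e$ make an angle at most }\vartheta .
\end{equation}

For the next two lemmas, fix $j$ and $n\ge2$, and put $\mu=n\lambda_j(\Omega)$ and
$\mu_D=n\lambda_j(D)$. Assume that
\begin{equation}\label{tune}
\lambda_1(Q)\text{ is simple},\qquad\lambda_1(Q)>(n-1)\lambda_j(\Omega),\qquad\lambda_2(Q)>\mu .
\end{equation}
Then $\mu_D\to\mu$. Let $\psi_2$ be the first eigenfunction of $Q$, and let
$\beta_2=\lambda_1(Q)$.

\begin{lemma}\label{avoid}
Suppose $\beta_1=\lambda_k(\Omega)$ is simple, with eigenfunction $\psi_1$, and
$\lambda_i(\Omega)\ne\mu$ for $i\ne k$. For small $\ep$, there is a symmetric
$2\times2$ matrix $M$, continuous in the parameters, that is singular exactly when
$\mu_D$ is an eigenvalue of $D$. It satisfies
\[
M_{aa}=\beta_a-\mu+o(1),\qquad
M_{12}=-\frac{\mu^2}{\beta_1\beta_2}\ip{z[\psi_1]}{z[\psi_2]}+o(\ep^d).
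\]
\end{lemma}

\begin{proof}
Let $\mathfrak q(v,w)=\ip vw-\mu_D(v,w)$, and let $Y$ be the orthogonal complement
of $\psi_1,\psi_2$ in $V(D)$. By Lemma \ref{neck}(i), the restriction of
$\mathfrak q$ to $Y$ has a uniformly bounded inverse. Define $y_a\in Y$ by
$\mathfrak q(y_a,v)=\mathfrak q(\psi_a,v)$ for all $v\in Y$. The Schur complement
$M_{ab}=\mathfrak q(\psi_a,\psi_b)-\mathfrak q(y_a,y_b)$ is singular exactly when
$\mathfrak q$ is. For $v\in Y$, parts (iii) and (i) of Lemma \ref{neck} give
\[
\mathfrak q(\psi_a,v)=-\mu_D(\psi_a,v)
=\frac{\mu}{\beta_a}\mathfrak q(z[\psi_a],v)+o(\ep^{d/2})\|v\| .
\]
Thus $y_a=(\mu/\beta_a)z[\psi_a]+o(\ep^{d/2})$ in $V(D)$. Finally,
$\mathfrak q(\psi_1,\psi_2)=0$.
\end{proof}

\begin{lemma}\label{couple}
Suppose $\Omega$ is fixed and has independent spectrum. If $\ep$ is small and
$\mu_D$ is an eigenvalue of $D$, then it is simple and $F_n(D)$ is defined. Its
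normalized eigenfunction $\psi$ satisfies
\[
(F_n(D),\psi)=\pm\ip{z[P_n]}{z[\psi_2]}+o(\ep^d),
\]
where $P_n$ is the field \eqref{Pdef} of $\Omega$.
\end{lemma}

\begin{proof}
Since $\mu$ is not an eigenvalue of $\Omega$, the hypothesis forces
$\beta_2=\mu+o(1)$, and $\mu_D$ is simple and isolated. By \eqref{tune}, the numbers
$a\lambda_j(D)$ with $2\le a<n$ stay away from the spectrum of $D$.

By Lemma \ref{neck}, the fields $\phi_j-z[\phi_j]$ and $\psi_2-z[\psi_2]$ solve the
eigenvalue equation in $D$, with the eigenvalues $\lambda_j(\Omega)$ and $\beta_2$,
up to errors $o(\ep^{d/2})$ in the dual of $V(D)$. The spectral theorem gives
$\mu_D=\mu+o(\ep^{d/2})$. With suitable signs, it also gives the case $a=1$ and the
second formula of
\begin{equation}\label{approx}
P_a(D)=P_a-z[P_a]+o(\ep^{d/2})\quad(a<n),\qquad\psi=\psi_2-z[\psi_2]+o(\ep^{d/2})
\end{equation}
in $V(D)$. The other cases follow by induction. Indeed, \eqref{approx} for $l<a$
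implies that $\delta_l=P_l(D)-P_l$ satisfies
\begin{equation}\label{delta}
\|\delta_l\|=\bigo(\ep^{d/2}),\qquad\|\delta_l\|_4=o(\ep^{d/2}).
\end{equation}
By \eqref{bil} and Lemma \ref{neck}(iii), $P_a-z[P_a]$ then solves the equation for
$P_a(D)$ with an error $o(\ep^{d/2})$.

Put $f=-\sum_l(P_l\cdot\nabla)P_{n-l}$, and expand
$(F_n(D),\psi)=-\sum_lb(P_l+\delta_l,P_{n-l}+\delta_{n-l},\psi)$. The terms with two
factors $\delta$ are $o(\ep^d)$ by \eqref{delta}. The terms with one such factor are
integrals over $\Omega$, where $\|\psi\|_{L^4(\Omega)}=o(\ep^{d/2})$, so they are
also $o(\ep^d)$. Hence $(F_n(D),\psi)=(f,\psi)+o(\ep^d)$.

Apply Lemma \ref{neck}(iii) with $p=P_n$, $g=\mu P_n+f$ and $v=\psi-\psi_2$, noting
that $\|v\|=\bigo(\ep^{d/2})$. Since $\ip{P_n}\psi=\mu_D(P_n,\psi)$, we obtain
\[
(f,\psi)=(\mu_D-\mu)(P_n,\psi)-\ip{z[P_n]}{\psi-\psi_2}+o(\ep^d).
\]
The first term on the right is $o(\ep^d)$, and \eqref{approx} completes the proof.
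\end{proof}

\section{Generic properties of the spectrum and the wall shear}\label{generic}

The first statement below strengthens the nonresonance property of \cite{CKL}. The
proof follows the continuation principle of \cite{HJ,PS}.

\begin{proposition}\label{indep}
The embeddings with independent spectrum form a residual subset of $\Ea$. For each
$j$, the function $|\Omega|\lambda_j^{d/2}$ is not constant on any nonempty open
subset of $\Ea$.
\end{proposition}

\begin{proof}
Suppose that $\sum_{i\le k}m_i\lambda_i=0$, with $m_k\ne0$, holds near some
$h\in\Ea$. We may assume that $h$ has simple spectrum. By Proposition \ref{simple},
any path in $\Es$ starting at $h$ can be approximated by polygonal paths in
$\Ea\setminus\Sigma$ starting near $h$. The eigenvalues are analytic near these
paths. So the identity continues along them, and holds for every $D_s$.

Attach the cavity at a point where all sizes are allowed. Choose $s$ so that
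$\lambda_{k-1}<\lambda_1(Q)<\lambda_k$, with $\lambda_0=0$, and let $\ep\to0$. This
gives $\sum_{i<k}m_i\lambda_i+m_k\lambda_1(Q)=0$, a contradiction. Thus each of the
countably many integer relations holds only on a closed nowhere dense set.

In the same way, a locally constant value of $|\Omega|\lambda_j^{d/2}$ would be
shared by every $D_s$. But in the limit $\ep\to0$, a cavity with
$\lambda_1(Q)>\lambda_j$ increases the volume and leaves $\lambda_j$ unchanged.
\end{proof}

\begin{proposition}\label{shear}
Fix $j$. For a residual set of $h\in\Ea$, one has $\tau(P_n)\not\equiv0$ for
infinitely many $n$.
\end{proposition}

\begin{proof}
For each $N$, consider the embeddings for which some $P_n$ with $n>N$ is defined and
has $\tau(P_n)\not\equiv0$. They form an open set, and we show that it is dense.
Otherwise, there is an open set on which $\tau(P_n)\equiv0$ for all $n>N$, wherever
$P_n$ is defined. Take the least $N$ with this property on that set. Then $N\ge1$,
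since $\tau(\phi_j)\not\equiv0$. Choose $h$ in the set with independent spectrum and
$\tau(P_N)\not\equiv0$, and put $n=2N$.

Choose a boundary point and perturb with $\zeta=v^\rho$. Differentiating
\eqref{Pdef} gives
\[
-\Delta P_a'-a\lambda_jP_a'+\nabla\pi
=a\lambda_j'P_a-\sum_{l=1}^{a-1}\dv(P_l\otimes P_{a-l}'+P'_{a-l}\otimes P_l).
\]
Here $(P_1',\phi_j)=0$, and $\lambda_j'=\bigo(\rho^m)$ for all $m$. By Lemma
\ref{layer} and induction on $a$,
\begin{equation}\label{Pprime}
P_a'+S[v,\tau(P_a)(0)]^\rho\quad\text{is negligible.}
\end{equation}
In the induction step we use that \eqref{Pprime} implies $\rho^{-d/2}P_a'\to0$
weakly in $L^2$.

Since $\tau(P_n)$ vanishes near $h$, \eqref{shape} gives $P_n'\in V(\Omega)$ and
$\partial_\nu P_n'=-v^\rho\partial_\nu^2P_n$. Let $\tilde v$ be a profile, $e$ a
smooth tangent field, and $w$ the Stokes extension of $\tilde v^\rho e$. Then
$(\nabla P_n',\nabla w)=0$ and $(P_n',w)=o(\rho^d)$. Therefore \eqref{green} becomes
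\begin{equation}\label{test}
-\int_{\partial\Omega}v^\rho\tilde v^\rho\,e\cdot\partial_\nu^2P_n\,dS
=\sum_{l=1}^{n-1}\big[b(P_l,P'_{n-l},w)+b(P'_{n-l},P_l,w)\big]+o(\rho^d).
\end{equation}
Near the origin, $P_l=-y\,\tau(P_l)(0)+\bigo(|x|^2+y^2)$. Hence the negligible parts
of $P'_{n-l}$ and $w$ contribute $o(\rho^d)$ to the sum. For $l\ne N$, one of
$\tau(P_l)$ and $\tau(P_{n-l})$ is zero, so the whole $l$-th term is $o(\rho^d)$. By
scaling, the right side of \eqref{test} equals
\[
\rho^d\int_{y>0}\big((U\cdot\nabla)S+(S\cdot\nabla)U\big)\cdot S[\tilde v,e(0)]+o(\rho^d),
\]
where $e_0=\tau(P_N)(0)$, $U=ye_0$ and $S=S[v,e_0]$.

First take $\tilde v=v\ne0$. The left side of \eqref{test} is
$-\rho^{d-1}(e\cdot\partial_\nu^2P_n)(0)\int v^2+\bigo(\rho^d)$. Thus the tangential
part of $\partial_\nu^2P_n$ vanishes at the origin, which was an arbitrary boundary
point. The left side of \eqref{test} is therefore always zero.

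Now choose the origin so that $e_0\ne0$, and take $e=\tau(P_N)$ and
$\tilde v=e_0\cdot\nabla v$. By \eqref{half2}, the coefficient of $\rho^d$ on the
right is positive. This is a contradiction.
\end{proof}

\section{Density of clean resonances}\label{resonances}

The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{even}
Let $f\ne0$ and $g$ be germs of real analytic functions at $0\in\R^2$. The number of
half-branches of $\{f=0\}$ across which $f$ changes sign, and on which $g$ vanishes
identically, is even.
\end{lemma}

\begin{theorem}\label{dense}
Let $j,N\in\N$. The embeddings that have a clean resonance of type $(j,n)$ for some
$n\ge N$ are dense in $\Ea$.
\end{theorem}

\begin{proof}
Let $\mathcal B\subset\Ea$ be an open ball. Once $n$ is chosen, we write
$\mu=n\lambda_j$ for any domain under consideration.

\medskip\noindent\textbf{Step 1: a crossing in $\mathcal B$.}
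By Propositions \ref{simple}, \ref{indep} and \ref{shear}, there is a segment
$h_\theta$, $0\le\theta\le1$, in $\mathcal B$ with these properties. All eigenvalues
are simple along it. Both endpoints have independent spectrum, and they give
different values to $|\Omega|\lambda_j^{d/2}$. At $\theta=0$, one has
$\tau(P_n)\not\equiv0$ for infinitely many $n$.

By Weyl's law for the Stokes operator \cite{Met}, the number of eigenvalues below
$\Lambda$ is asymptotic to $c_d|\Omega|\Lambda^{d/2}$, with $c_d>0$. For all large
$n$, the two endpoints thus have different numbers of eigenvalues below $n\lambda_j$.

Fix a large $n\ge N$ with $\tau(P_n)\not\equiv0$ at $\theta=0$. Cavities with
$\lambda_1(Q)\ge(n-1)\lambda_j$ have size $s=\bigo(n^{-1/2})$, and $s^{-1}Q$ tends
smoothly to $R_\alpha$ as $s\to0$. So we may assume the following for all such
cavities, at all boundary points and for all $\theta$. They touch $\overline\Omega$
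only at the origin, and $\lambda_2(Q)>\lambda_1(Q)+2\lambda_j$. Moreover, the line
spanned by $\tau(\psi_2)(0)$ is within $\vartheta/2$ of the corresponding line for
$R_\alpha$.

Some $\lambda_k-\mu$ changes sign at a point $\theta_*\in(0,1)$. By analyticity on
the connected boundary, there is $q\in\partial\Omega_0$ such that
$\tau(\phi_k)(h_\theta(q))\ne0$ for $\theta=\theta_*$ and
$\tau(P_n)(h_\theta(q))\ne0$ for $\theta=0$. We attach cavities at $h_\theta(q)$,
with coordinates that depend smoothly on $\theta$. The vector $\tau(P_n)(0)$ is
meromorphic in $\theta$, and the spectrum is independent for all but countably many
$\theta$.

We can therefore choose $\eta>0$ with $3\eta<\lambda_1$, and a short interval $I$
around $\theta_*$ with endpoints $\theta_1$ and $\theta_2$, in either order, such
that:
\begin{itemize}
\item on $I$, $|\lambda_k-\mu|<\eta$, and $|\lambda_i-\mu|>3\eta$ for $i\ne k$;
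\item $\lambda_k<\mu$ at $\theta_1$, and $\lambda_k>\mu$ at $\theta_2$;
\item at $\theta_2$, the spectrum is independent and $\tau(P_n)(0)\ne0$.
\end{itemize}
Choose angles $\alpha_1$ and $\alpha_2$ as follows. For $\alpha=\alpha_1$ and all
$\theta\in I$, estimate \eqref{angle} applies to $\tau(\phi_k)(0)\ne0$ and
$\tau(\psi_2)(0)$. This is possible when $I$ is short. For $\alpha=\alpha_2$ and
$\theta=\theta_2$, it applies to $\tau(P_n)(0)$ and $\tau(\psi_2)(0)$.

\medskip\noindent\textbf{Step 2: a family of domains.}
Define $s_\pm(\theta,\alpha)$ by $\lambda_1(Q)=\mu\mp\eta$, where $\mu$ refers to
$h_\theta$. Consider the domains $D_s$ with $\theta\in I$, with $\alpha$ between
$\alpha_1$ and $\alpha_2$, and with $-1\le s\le s_+$. This parameter set is
contractible. Condition \eqref{tune} holds for $s_-\le s\le s_+$. Eigenvalues
decrease as $s$ increases. By this and Lemma \ref{neck}(i) at $s=s_+$, the first
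$k-1$ eigenvalues of $D_s$ converge uniformly to those of $h_\theta$ as $\ep\to0$.
For small $\ep$, all these domains satisfy
\begin{equation}\label{low}
\lambda_1<\dots<\lambda_{k-1}<\mu-2\eta<\lambda_k,\qquad2\eta<\lambda_1 .
\end{equation}

Fix $L$ larger than $2\mu/\lambda_1$ on the whole family, and put
\[
J=\prod\Big\{\sum_{i<k}m_i\lambda_i:\ m\in\Z^{k-1},\ 0<\sum|m_i|\le L\Big\}.
\]
Where \eqref{low} holds, $J$ is analytic, and so is $J^pF_n$ for a suitable
$p\in\N$. Call such a domain \emph{resonant} if $\mu$ is an eigenvalue. Call it
\emph{active} if, in addition, $J\ne0$, the eigenvalue $\mu$ is simple, and $F_n$ is
not orthogonal to its eigenfunction. The property ``nonresonant or active'' is open
in the $C^2$ topology.

\medskip\noindent\textbf{Step 3: a path around the crossing.}
We claim that, for small $\ep$, the family contains a path from $h_{\theta_1}$ to
$h_{\theta_2}$ on which every resonant domain is active. It has four parts.

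\emph{Part} (a). With $\theta=\theta_1$ and $\alpha=\alpha_1$, increase $s$ from
$-1$ to $s_-$. By monotonicity and Lemma \ref{neck}(i), we have
$\lambda_k<\mu<\lambda_{k+1}$ throughout.

\emph{Part} (b). With $\alpha=\alpha_1$, consider the matrix $M$ of Lemma
\ref{avoid} on the curvilinear rectangle $\theta\in I$, $s_-\le s\le s_+$. By
\eqref{angle}, $M_{12}$ does not vanish. We have $M_{11}<0$ for $\theta=\theta_1$
and $M_{11}>0$ for $\theta=\theta_2$. Also, $M_{22}>0$ for $s=s_-$ and $M_{22}<0$
for $s=s_+$. So the corners $(\theta_1,s_-)$ and $(\theta_2,s_+)$ lie in
$\{\det M<0\}$.

Suppose no path in this set joins them. By unicoherence of the rectangle, a
connected subset of $\{\det M\ge0\}$ then meets both boundary arcs between the two
corners. On this subset $M_{11}M_{22}\ge M_{12}^2>0$, so $M_{11}$ and $M_{22}$ have
one constant sign. But that sign is positive on one arc and negative on the other.
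Hence a joining path exists, and it consists of nonresonant domains.

\emph{Part} (c). With $\theta=\theta_2$ and $s=s_+$, turn $\alpha$ from $\alpha_1$
to $\alpha_2$. These domains are nonresonant by Lemma \ref{neck}(i).

\emph{Part} (d). With $\theta=\theta_2$ and $\alpha=\alpha_2$, decrease $s$ to $-1$.
Here $J\ne0$, because $h_{\theta_2}$ has independent spectrum. For
$s_-\le s\le s_+$, resonant domains are active by Lemma \ref{couple} and
\eqref{angle}. For $s\le s_-$, we have $\lambda_{k-1}<\mu<\lambda_k$.

This proves the claim. We now fix $\ep$.

\medskip\noindent\textbf{Step 4: the parity argument.}
Close the path by a segment in the face $s=-1$, where the embedding is $h_\theta$
for every $\alpha$. Contracting this loop gives a continuous map
$H:[0,1]^2\to\Es$. Its bottom side $H(\cdot,0)$ is the segment from $h_{\theta_1}$
to $h_{\theta_2}$. On the other three sides, every resonant domain is active.

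Approximate $H$, uniformly in $C^2$, by a map $\tilde H$ that is polynomial in all
variables, and replace $H$ by $\tilde H(a,t)-\tilde H(a,0)+H(a,0)$. The properties
just listed and \eqref{low} are preserved. Now $H$ is analytic near the square, with
values in $\Ea$.

Near a resonant point of the square, let $\Pi$ be the spectral projection for the
group of eigenvalues that equal $\mu$ at that point. Let $E$ be the restriction of
$A-\mu$ to the range of $\Pi$. The functions
\[
f=\det E,\qquad g=J\,\big\|(\operatorname{adj}E)\,\Pi\,J^pF_n\big\|_2^2
\]
are analytic. Locally, the resonant set is $\{f=0\}$, and a resonant point is active
exactly when $g\ne0$. The sign of $f$ records the parity of the number of
eigenvalues below $\mu$. Since the square is connected and its bottom corners are
nonresonant, $f$ is never identically zero. The resonant set is therefore a finite
union of points and analytic arcs.

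Let $\mathcal T$ be the closure of the union of those arcs across which the parity
changes and which contain no active point. By Lemma \ref{even}, $\mathcal T$ is a
graph with even degree at every interior point. It does not meet a neighborhood of
the top, left and right sides. Take a small $t_0>0$ such that the line $t=t_0$ meets
the resonant set transversally and only at regular points. The part of $\mathcal T$
in $\{t\ge t_0\}$ is a finite graph whose vertices of odd degree are its points on
this line. Hence $\mathcal T$ meets the line an even number of times.

On the other hand, the number of eigenvalues below $\mu$ is $k$ at one end of the
line and $k-1$ at the other. So the parity changes an odd number of times. One of
the changes thus occurs on an arc that is not part of $\mathcal T$, and active
points are dense on that arc. For small $t_0$, we obtain an active point whose image
lies in $\mathcal B$ and satisfies $\lambda_{k+1}>\mu$. There \ref{R1} follows from
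\eqref{low}, \ref{R2} follows from $J\ne0$, and \ref{R3} holds by definition.
\end{proof}

\section{Divergence of the expansions}\label{divergence}

Near a clean resonance, $W_{n\lambda_j}$ is large. We first show that
$W_{\lambda_k}$ has to compensate for it, uniformly in the solution.

\begin{lemma}\label{uniform}
Let $h_*$ have a clean resonance of type $(j,n)$, with index $k$. There are a
neighborhood $\mathcal N$ of $h_*$ in $\Es$ and a constant $C$ with the following
property. If $h\in\mathcal N$ has independent spectrum, and $u$ is a regular
solution with
\begin{equation}\label{small}
\|u(t)\|\le e^{-\lambda_1t/2}\quad\text{for all }t\ge0,
\end{equation}
then $|(W_{\lambda_k}+W_{n\lambda_j},\phi_k)|\le C$.
\end{lemma}

\begin{proof}
At $h_*$, choose numbers $0<\sigma_0<\dots<\sigma_p$ outside $\mathcal S$, with
$\sigma_0<\lambda_1/2$ and $\sigma_{l+1}-\sigma_l\le\sigma_0$, such that
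$\mathcal S\cap[\sigma_{p-1},\sigma_p]=\{\lambda_k\}$. Let $h$ be close to $h_*$. By
\ref{R1} and \ref{R2}, the elements of $\mathcal S$ below $\sigma_p$ stay a fixed
distance apart, except for the pair $\lambda_k$, $n\lambda_j$. All of $\mathcal S$
stays a fixed distance from the $\sigma_l$. We prove, for $l<p$, that
\begin{equation}\label{ind}
\|W_\mu\|\le C\quad(\mu<\sigma_l),\qquad
\Big\|u(t)-\sum_{\mu<\sigma_l}W_\mu e^{-\mu t}\Big\|\le Ce^{-\sigma_lt}\quad(t\ge0).
\end{equation}
For $l=0$, this follows from \eqref{small}.

Assume \eqref{ind} for some $l<p$, and put $\sigma=\sigma_{l+1}$. For $\mu<\sigma$,
the right side of \eqref{rec} involves only exponents below $\sigma_l$. By
\eqref{bil}, $\|W_\mu\|\le C$ unless $\mu$ is an eigenvalue or $\mu=n\lambda_j$. The
remainder $v=u-\sum_{\mu<\sigma}W_\mu e^{-\mu t}$ solves
\[
v'+Av=g,\qquad\|A^{-1/4}g(t)\|_2\le Ce^{-\sigma t},
\]
by \eqref{rec}, \eqref{ind} and \eqref{small}. If $\lambda_i<\sigma$, then
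\eqref{rem} gives
\[
|(v(t),\phi_i)|=\Big|\int_t^\infty e^{\lambda_i(t'-t)}(g(t'),\phi_i)\,dt'\Big|\le Ce^{-\sigma t}.
\]
Taking $t=0$ yields $|\sum_{\mu<\sigma}(W_\mu,\phi_i)|\le C$. Each $W_{\lambda_i}$
is a multiple of $\phi_i$. So if $l+1=p$, the choice $i=k$ proves the lemma. If
$l+1<p$, we obtain bounds for all $W_{\lambda_i}$ with $\lambda_i<\sigma$, and hence
for $v(0)$. The variation of constants formula on the modes $\lambda_i>\sigma$ then
gives \eqref{ind} for $l+1$.
\end{proof}

\begin{theorem}\label{main}
Let $d\in\{2,3\}$, let Assumption \ref{ass} hold, and let
$\Theta:(0,\infty)\to(0,\infty)$ be any increasing function. There is a dense
$G_\delta$ set $\mathcal G\subset\Es$, whose intersection with $\Ea$ is a dense
$G_\delta$ set in $\Ea$, such that the following holds for every $h\in\mathcal G$.

The spectrum of $\Omega=h(\Omega_0)$ is independent. For every nontrivial solution
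of \eqref{NSE}, with decay rate $\lambda_j$, and every nonempty open set
$U\subset\Omega$,
\begin{equation}\label{growth}
\limsup_{n\to\infty}\frac{\|W_{n\lambda_j}\|_{L^2(U)}}{\Theta(n\lambda_j)}=\infty
\quad\text{and}\quad
\limsup_{k\to\infty}\frac{\|W_{\lambda_k}\|_{L^2(U)}}{\Theta(\lambda_k)}=\infty .
\end{equation}
\end{theorem}

\begin{proof}
Let $U_1,U_2,\dots$ be a base of open balls in $\Omega_0$. Fix $j,i,N\in\N$, and let
$h_*$ have a clean resonance of type $(j,n)$ with $n\ge N$ and index $k$. As
$h\to h_*$ through embeddings with independent spectrum,
\[
P_n=a(h)\phi_k+\bigo(1)\ \text{ in }V(\Omega),\qquad
a(h)=\frac{(F_n,\phi_k)}{\lambda_k-n\lambda_j},\qquad|a(h)|\to\infty ,
\]
by \ref{R3}. Eigenfunctions are analytic in the interior, so
$\|\phi_k\|_{L^2(h(U_i))}$ stays away from zero. By \eqref{harm} and Lemma
\ref{uniform}, $h_*$ has an open neighborhood in $\Es$ on which
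$|\lambda_k-n\lambda_j|<1$ and the following is true. If the spectrum is
independent, then every regular solution with \eqref{small} and
$|(W_{\lambda_j},\phi_j)|\ge1/n$ satisfies
\begin{equation}\label{big}
\|W_{n\lambda_j}\|_{L^2(h(U_i))}\ge n\Theta(n^2),\qquad
\|W_{\lambda_k}\|_{L^2(h(U_i))}\ge n\Theta(n^2).
\end{equation}

Let $\mathcal G_{j,i,N}$ be the union of these neighborhoods over all such $h_*$. By
Theorem \ref{dense}, it meets $\Ea$ in a dense open set. Let $\mathcal G$ consist of
the embeddings with independent spectrum that lie in every $\mathcal G_{j,i,N}$. It
is a $G_\delta$ set. By Proposition \ref{indep} and Baire's theorem,
$\mathcal G\cap\Ea$ is dense in $\Ea$, and hence in $\Es$.

Let $h\in\mathcal G$, let $u$ be nontrivial, and choose $i$ with $h(U_i)\subset U$.
For large $t_1>0$, the solution $u(t_1+\cdot)$ is regular and satisfies
\eqref{small}. Its coefficients are $e^{-\mu t_1}W_\mu$, so it suffices to prove
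\eqref{growth} for it. Its decay rate is still $\lambda_j$, so
$|(W_{\lambda_j},\phi_j)|\ge1/N$ for all large $N$. Thus \eqref{big} holds for
arbitrarily large $n$, with indices $k$ such that $|\lambda_k-n\lambda_j|<1$. Since
$n^2\ge n\lambda_j+1$ for large $n$, this gives \eqref{growth}.
\end{proof}

The next lemma is also proved in Appendix \ref{app}.

\begin{lemma}\label{bohr}
Suppose the spectrum is independent, and a solution extends holomorphically to
$\{\operatorname{Re}t\ge t_1\}$ with $\|u(t)\|_2\le C$ there. Then
$\|W_\mu\|_2\le Ce^{\mu t_1}$ for all $\mu\in\mathcal S$.
\end{lemma}

\begin{corollary}\label{cor}
Let $h\in\mathcal G$, where $\Theta(\mu)\ge e^{\mu^2}$.
\begin{enumerate}[label={\rm(\roman*)}]
\item For every nontrivial solution, every $t\in\mathbb C$ and every nonempty open
$U\subset\Omega$, the terms of the series \eqref{FS} are unbounded in $L^2(U)$.
\item The only sequence in the range of the normalization map with
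$\sup_k\|W_{\lambda_k}\|_2/\Theta(\lambda_k)<\infty$ is the zero sequence.
\item No nontrivial solution extends to a bounded holomorphic $L^2$-valued function
on a right half-plane.
\item No real analytic submanifold of $V(\Omega)$ of finite positive dimension that
contains $0$ is locally invariant under \eqref{NSE}.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (i) and (ii) follow from \eqref{growth}, and part (iii) from \eqref{growth}
and Lemma \ref{bohr}.

For (iv), let $\mathcal M$ be such a manifold. Some finite spectral projection $\Pi$
of $A$ is injective on $T_0\mathcal M$. Near $0$, it maps $\mathcal M$ analytically
and diffeomorphically onto a submanifold of its range. The flow on this submanifold
is generated by the analytic field $-A\Pi u-\Pi B(u,u)$. The linear part of this
field is a restriction of $-A$, so its eigenvalues are negative and nonresonant. By
Poincar\'e's theorem, the field is analytically linearizable. Small solutions on
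$\mathcal M$ are therefore convergent power series in finitely many of the
$e^{-\lambda_it}$. This contradicts (iii).
\end{proof}

\begin{remark}
Genericity here is in the sense of Baire. The proof does not decide what happens for
almost every domain in a finite-dimensional family. The connectedness of the
boundary is used only to find a point at which two given wall shears are both
nonzero, in Proposition \ref{simple} and in Step 1 of Theorem \ref{dense}.
\end{remark}

\appendix
\section{}\label{app}

\begin{proof}[Proof of Lemma \ref{even}]
Factor $f$ into irreducible real analytic germs. If a factor splits over
$\mathbb C$, it is a product of two distinct conjugate factors, and the origin is its
only real zero. Otherwise, its complex zero set has a Puiseux parametrization by a
disc. Complex conjugation induces an antiholomorphic involution of the disc, whose
fixed set is an arc through the center. The real zero set of the factor thus consists
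of exactly two half-branches. The gradient of the factor is nonzero on them, so it
changes sign across both. Distinct factors have no common half-branch.

Hence $f$ changes sign across these two half-branches exactly when the factor occurs
in $f$ to an odd power. By the parametrization, $g$ vanishes identically on one of
them exactly when it does so on the other. The half-branches to be counted therefore
come in pairs.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bohr}]
Fix $\mu\in\mathcal S$, and let $v(t)=u(t)-\sum_{\mu'\le\mu}W_{\mu'}e^{-\mu't}$. This
function is bounded on the half-plane. By \eqref{rem}, there is $\sigma>\mu$ such
that $e^{\sigma t}v(t)$ is bounded for real $t\ge t_1$. By the
Phragm\'en--Lindel\"of principle in each quadrant, $e^{\sigma t}v(t)$ is bounded on
the whole half-plane. Let
\[
m(x,Y)=\frac1{2Y}\int_{-Y}^Ye^{\mu(x+iy)}u(x+iy)\,dy .
\]
Then $\limsup_{Y\to\infty}\|m(x,Y)-W_\mu\|_2=\bigo(e^{-(\sigma-\mu)x})$. By Cauchy's
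theorem, $m(x,Y)-m(t_1,Y)\to0$ as $Y\to\infty$. Since
$\|m(t_1,Y)\|_2\le Ce^{\mu t_1}$, letting $x\to\infty$ proves the lemma.
\end{proof}

\end{document}
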